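\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{colon}{}{}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.} }

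\begin{document}

\begin{center}
{\LARGE\bf Embedding theorem for manifolds\\[2mm] with a semipositive Lee form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
By theorems of Ornea and Verbitsky, a compact Vaisman manifold can be immersed, and even embedded, in a diagonal Hopf manifold. We prove the Grauert--Riemenschneider form of this result. Let $M$ be any compact complex manifold of dimension $n\geq2$ with a closed 1-form $\theta$ such that $d^c\theta\geq0$, and $\theta\wedge\theta^c\wedge(d^c\theta)^{n-1}\neq0$ at one point. Then the subvarieties of zero $\theta$-volume fill a proper analytic subset $Z$, and $M\setminus Z$ is a dense open subset of a subvariety of a diagonal Hopf manifold. We assume no K\"ahler covering, no holomorphic flow and no rationality of $\theta$. As an application, we obtain a numerical characterization of Vaisman manifolds.
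\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Immersions in Hopf manifolds: a historical overview}

A Hermitian form $\omega$ is {\bf locally conformally K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, the {\bf Lee form}. It is {\bf Vaisman} if $\theta$ is non-zero and parallel. The model examples live on the {\bf diagonal Hopf manifolds}
\[
H_\Lambda=(\C^N\setminus0)/\langle\Lambda\rangle,\qquad
\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N),\quad|\lambda_i|>1,
\]
where the Lee field $\theta^\sharp$ is proportional to $\Re\sum\log|\lambda_i|\,z_i\,\partial/\partial z_i$.

Ornea and Verbitsky \cite{OV1} proved that every compact Vaisman manifold has a holomorphic immersion in some $H_\Lambda$, compatible with the Lee flows. In \cite{OV2} they obtained an embedding in dimension at least 3, and extended it to LCK manifolds with potential by allowing non-diagonal $\Lambda$; see also \cite{OV4}. A version for singular quotients of cones is \cite[Theorem 5.14]{OV5}. These analogues of Kodaira's theorem start from a metric which is positive everywhere, or from a cone which is already given.

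Kodaira's theorem has a much stronger form. The Grauert--Riemenschneider conjecture, proved by Siu \cite{Siu} and Demailly \cite{D1}, says that a semipositive line bundle on any compact complex manifold is big as soon as it is positive at one point. On a projective manifold, Nakamaye's theorem \cite{N} (see also \cite{CT}) identifies the locus where such a bundle fails to be ample with the union of the subvarieties of zero volume.

We prove the counterpart of both results for maps to Hopf manifolds. The closest earlier result is due to Chiose and Toma \cite[Theorem 2.1]{ChT}: a class VII surface satisfying our hypothesis is bimeromorphic to a Hopf surface. Their proof relies on the theory of surfaces. In higher dimension, Hsiao and Li \cite{HL} proved a Grauert--Riemenschneider criterion for CR manifolds which are given with a transversal circle action.

\subsection{Semipositive Lee forms}

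Throughout, $M$ is a compact connected complex manifold of dimension $n\geq2$, subvarieties are closed and irreducible, and $dd^c=\sqrt{-1}\,\partial\db$. For a closed real 1-form $\theta$, written locally as $-df$, put
\[
\theta^c=-d^cf,\qquad\omega_0=d^c\theta=dd^cf,\qquad
\omega=\omega_0+\theta\wedge\theta^c=e^{-f}dd^ce^f .
\]

\begin{definition}
We call $\theta$ a {\bf semipositive Lee form} if $\omega_0\geq0$. Its {\bf positivity locus} is the open set $U$ where $\omega>0$. The {\bf volume} of a subvariety $V$ of dimension $d\geq1$ is
\[
\vol_\theta(V)=\int_V\theta\wedge\theta^c\wedge\omega_0^{d-1}\geq0 .
\]
The {\bf null locus} $Z$ is the union of all such $V$ with $\vol_\theta(V)=0$.
\end{definition}

\begin{theorem}\label{main}
Let $\theta$ be a semipositive Lee form on $M$ with $\vol_\theta(M)>0$; equivalently, with $\omega>0$ at one point. Then:
\begin{description}
\item[(i)] The null locus $Z$ is a closed analytic subset disjoint from $U$.
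\item[(ii)] There is a holomorphic embedding $M\setminus Z\to H_\Lambda$ in a diagonal Hopf manifold. Its image is a dense open subset of a normal subvariety.
\item[(iii)] The metric $\omega$ on $U$ is Vaisman. The embedding maps its Lee field to a constant multiple of the Lee field of $H_\Lambda$.
\item[(iv)] Some semipositive Lee form cohomologous to $\theta$ has positivity locus exactly $M\setminus Z$.
\end{description}
\end{theorem}

The Lee form of a Vaisman metric is semipositive, and $\omega$ is then a constant multiple of the metric \cite[Section 2.2]{OV1}. In that case $Z=\emptyset$, and we recover the immersion and embedding theorems for Vaisman manifolds. Our construction also gives the Siu--Demailly theorem. In general, $M$ need not even be bimeromorphic to a subvariety of any $H_\Lambda$. These points are discussed in Section \ref{s:appl}.

\subsection{Outline of the proof}

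The argument of \cite{OV1} divides by the Lee flow and applies Kodaira's theorem to the quotient. Here there is no flow to divide by, and we work on a covering where $\theta$ is exact.

This covering need not be K\"ahler. In Section \ref{s:L2} a Perron argument produces K\"ahler metrics on open sets which fill it up in measure. This is enough for H\"ormander's estimate to hold on the whole covering. The argument is in the spirit of the envelopes of \cite{GL} and the minimal kernels of \cite{ST}.

Section \ref{s:rat} treats rational $\theta$. The estimate gives canonical forms, whereas a map to $H_\Lambda$ needs functions. We clear denominators by a count modelled on Kodaira's lemma and Nakamaye's theorem. The dimension bound behind it combines Siegel's Schwarz lemma method with the determinant argument of \cite{CM,Li}. The passage from functions of polynomial growth to an affine variety follows the pattern of \cite{D2}.

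For a Vaisman metric, the Lee class is made rational by a small perturbation \cite{OV3}. Semipositivity is not an open condition, so we need another argument. In Section \ref{s:BC} we use the Floquet transform (see \cite{K}) to show that $\theta$ can be made rational without changing $\omega_0$. Theorem \ref{main} is deduced in Section \ref{s:gen}.

Our theorem does not cover the non-diagonal case of \cite{OV2}, and we leave the following open.

\begin{question}
Suppose only that $\omega\geq0$, with $\omega>0$ at one point. Does a Zariski open subset of $M$ embed in a linear Hopf manifold?
\end{question}

\section{H\"ormander's estimate without a K\"ahler metric}\label{s:L2}

Until the end of Section \ref{s:gen}, $M$ and $\theta$ are as in Theorem \ref{main}. We abbreviate ``plurisubharmonic'' to ``psh''. We use the Monge--Amp\`ere operator on locally bounded psh functions \cite{BT2}, and refer to \cite{D3} for standard facts. The letters $C,c$ denote positive constants which may change.

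\subsection{Volumes and coverings}

The form $\omega_0=-d\theta^c$ is exact and semipositive. By Stokes' theorem, on every subvariety $V$ of dimension $d\geq1$,
\begin{equation}\label{MA}
\omega_0^d=0,\qquad\omega^d=d\cdot\theta\wedge\theta^c\wedge\omega_0^{d-1}.
\end{equation}
Hence $\vol_\theta(V)>0$ if and only if $\omega|_V$ is positive at some smooth point. The set $U$ consists of the points where $\omega_0$ has rank $n-1$ and $\theta$ is non-zero on its kernel. In particular $\omega_0\not\equiv0$. We denote by $\xi$ the $(1,0)$-vector field on $U$ which lies in this kernel and satisfies $\xi f=1$.

\begin{claim}\label{volinv}
Cohomologous semipositive Lee forms define the same volumes.
\end{claim}

\pf Let $\theta_t=\theta-t\,du$ be semipositive for $0\leq t\leq1$. Integrating by parts and using \eqref{MA}, we get $\frac d{dt}\vol_{\theta_t}(V)=-(d+1)\int_Vu\,(d^c\theta_t)^d=0$. \epf

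Let $Y\to M$ be a connected Galois covering, with group $\Gamma\cong\Z^r$, on which $\theta=-df$. Then $f\circ\gamma=f+\ell(\gamma)$ for a homomorphism $\ell:\Gamma\to\R$. We have $\ell\neq0$, since psh functions on $M$ are constant. Rescaling $\theta$, we assume that $\ell(\gamma_0)=1$ for some $\gamma_0\in\Gamma$. Auxiliary metrics on $Y$ are lifted from $M$.

Fix a smooth convex function $\chi$ with $\chi(t)=0$ for $t\leq-1$, $\chi(t)=t$ for $t\geq1$, and $\chi''>0$ on $(-1,1)$. Put
\[
\Phi=\chi(f)\geq\max(f,0),\qquad dd^c\Phi=\chi'(f)\,\omega_0+\chi''(f)\,\theta\wedge\theta^c .
\]
The function $\Phi$ is psh. It is strictly psh exactly at the points over $U$ where $|f|<1$.

\subsection{K\"ahler metrics on large open sets}

Let $P\subset Y$ be a nowhere dense closed analytic subset. If $r>1$, assume that it is $\Gamma$-invariant.

\begin{lemma}\label{perron}
There are positive numbers $\delta_j\to0$, continuous functions $\kappa_j:Y\to[0,1]$ and continuous psh functions $\varphi_j$ on $Y$ with the following properties.
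\begin{description}
\item[(a)] $\kappa_j\to0$ in $L^1_{loc}(Y)$, and $0\leq\varphi_j+\kappa_j\to0$ locally uniformly.
\item[(b)] The set $\Omega_j=\{\kappa_j<1\}$ is relatively compact in $Y\setminus P$. On it $\kappa_j$ and $\varphi_j$ are smooth, and $dd^c\varphi_j>\delta_j^{-1}d\kappa_j\wedge d^c\kappa_j$.
\end{description}
\end{lemma}

\pf Let $\mathcal P$ be the set of continuous psh functions $u\geq\Phi$ such that $\Omega_u=\{u>\Phi\}$ is relatively compact in $Y\setminus P$ and $u$ is strictly psh on $\Omega_u$. It contains $\Phi$ and is closed under maxima. Put $t(u)=\max(u-\Phi)$.

We first prove that $t$ is unbounded on $\mathcal P$. Suppose not, and let $v$ be the upper semicontinuous regularization of $\sup\mathcal P$. It is psh, and $\Phi\leq v\leq\Phi+C$.

\step1 We show that $(dd^cv)^n=0$. Take a small coordinate ball $B=\{|z|<1\}$ and a holomorphic function $p\not\equiv0$ near $\bar B$ which vanishes on $P$ and has $|p|\leq1$. For $u\in\mathcal P$, \cite{BT1} gives a continuous function $\hat u\geq u$ on $\bar B$, equal to $u$ on $\partial B$, which is psh in $B$ and has $(dd^c\hat u)^n=0$. For $\varepsilon>0$, replace $u$ inside $B$ by
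\[
\max\bigl(u,\ \hat u+\varepsilon(|z|^2-2+\log|p|)\bigr).
\]
This does not change $u$ near $\partial B$ or near $P$, and the second entry is strictly psh. So the new function lies in $\mathcal P$. Letting $\varepsilon\to0$ gives $u\leq\hat u\leq v$ on $B$.

By Choquet's lemma, some sequence $u_j\in\mathcal P$ increases to $v$ almost everywhere. Then so does $\hat u_j$ on $B$. The Monge--Amp\`ere operator is continuous along such sequences \cite{BT2}, hence $(dd^cv)^n=0$.

\step2 Put $v'=\max(v,(f+\Phi)/3+A)$, with $A$ so large that the second entry is the bigger one on $\{|f|\leq1\}$. The difference $v'-v$ is supported in a strip $\{|f|\leq C\}$, and both functions are bounded on every such strip.

Complete $\ell$ to a basis $\ell,\ell_2,\dots,\ell_r$ of $\operatorname{Hom}(\Gamma,\R)$ with $\ell_i(\gamma_0)=0$. Choose smooth functions $f_i$ with $f_i\circ\gamma=f_i+\ell_i(\gamma)$. The map $(f,f_2,\dots,f_r)$ is proper. Let $\zeta_R=\zeta(f_2/R,\dots,f_r/R)$, where $\zeta\geq0$ is a test function equal to 1 near $0$; for $r=1$ take $\zeta_R=1$. By Step 1,
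\[
\int\zeta_R\,(dd^cv')^n=\int(v'-v)\,dd^c\zeta_R\wedge\sum_{i=0}^{n-1}(dd^cv')^i\wedge(dd^cv)^{n-1-i}.
\]
We have $dd^c\zeta_R=O(1/R)$, and the support of the right-hand integrand is covered by $O(R^{r-1})$ balls of fixed size. By the Chern--Levine--Nirenberg inequality, the right side is $O(R^{r-2})$.

On the other hand, a fixed point of $U$ has at least $cR^{r-1}$ lifts with $|f|\leq1/2$ around which $\zeta_R=1$. Near each of them $(dd^cv')^n\geq3^{-n}(dd^c\Phi)^n$ has mass at least $c$. For large $R$ this is a contradiction. So $t$ is unbounded.

\step3 Choose $u_j\in\mathcal P$ with $t(u_j)\to\infty$. By Richberg's theorem, there is a smooth strictly psh function on $\Omega_{u_j}$ between $u_j$ and $2u_j-\Phi$. Extended by $\Phi$, it is continuous, and it inherits the sub-mean inequality from $\Phi$ at the points outside $\Omega_{u_j}$. Thus we may assume that $u_j$ is smooth on $\Omega_{u_j}$.

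At a maximum point $y_j$ of $u_j-\Phi$ we have $dd^c\Phi>0$, so $|f(y_j)|<1$. If $r=1$, the points $y_j$ stay in a compact set. If $r>1$, we achieve this by deck transformations. These preserve $P$ and replace $\Phi$ by $\Phi_j=\chi(f+c_j)$ with $c_j$ bounded. For $r=1$ let $\Phi_j=\Phi$. With $t_j=\max(u_j-\Phi_j)$, set
\[
\rho_j=\Phi_j+t_j-u_j,\quad\delta_j=\frac1{\log(1+t_j)},\quad
\kappa_j=\delta_j\log(1+\rho_j),\quad\varphi_j=\delta_j\Phi_j-\kappa_j .
\]
The psh functions $u_j-t_j$ are at most $\Phi_j$, with equality at $y_j$. Hence they are bounded in $L^1_{loc}$. So are the $\rho_j$, and (a) follows. On $\Omega_j=\{u_j>\Phi_j\}$,
\[
dd^c\varphi_j=\delta_j\frac{\rho_j\,dd^c\Phi_j+dd^cu_j}{1+\rho_j}+\delta_j^{-1}d\kappa_j\wedge d^c\kappa_j ,
\]
which gives (b). Finally, $\varphi_j\geq\delta_j\Phi_j-1$ with equality outside $\Omega_j$, so $\varphi_j$ is psh on $Y$. \epf

\subsection{The $L^2$-estimate}

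For an $(n,0)$-form $\sigma$, we view $|\sigma|^2$ as the measure $\sqrt{-1}^{\,n^2}\sigma\wedge\bar\sigma$. Write an $(n,1)$-form locally as $v=\alpha\wedge\sigma$, with $\alpha$ of type $(0,1)$. For a $(1,1)$-form $\Theta\geq0$ put $|v|^2_\Theta=t|\sigma|^2$, where $t\in[0,\infty]$ is the infimum of the numbers with $\sqrt{-1}\,\bar\alpha\wedge\alpha\leq t\Theta$. This measure decreases as $\Theta$ grows. For $\Theta>0$ it is the usual $L^2$-density.

\begin{theorem}\label{horm}
Let $\psi$ be a smooth psh function on $Y\setminus P$. Let $v$ be a smooth $\db$-closed $(n,1)$-form on $Y\setminus P$ with $A=\int|v|^2_{dd^c\psi}e^{-\psi}<\infty$. Then $v=\db u$ on $Y\setminus P$, with $\int|u|^2e^{-\psi}\leq A$.
\end{theorem}

\pf On $\Omega_j$ use the K\"ahler metric $\Theta_j=dd^c(\psi+\varphi_j)$ and the weight $e^{-\psi-\varphi_j}$. Put $A_j=\|v\|^2$. Since $-\varphi_j\leq\kappa_j$, dominated convergence gives $\limsup A_j\leq A$.

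For compactly supported $(n,1)$-forms $\beta$, the Bochner--Kodaira--Nakano inequality reads $\|\beta\|^2\leq\|\db^*\beta\|^2+\|\db\beta\|^2$. Apply the Riesz theorem in the closure of the space of pairs $(\db^*\beta,\db\beta)$. It gives an $(n,0)$-form $u_j$ and an $(n,2)$-form $\tau_j$ on $\Omega_j$ with
\[
v=\db u_j+\db^*\tau_j,\qquad\db\tau_j=0,\qquad\|u_j\|^2+\|\tau_j\|^2\leq A_j .
\]
Here $\db^*$ is the formal adjoint. The forms are smooth because $\db+\db^*$ is elliptic. The error $e_j=\db^*\tau_j=v-\db u_j$ is $\db$-closed.

Let $\eta_j=\eta(\kappa_j)$, where $0\leq\eta\leq1$ is smooth, $\eta=1$ near $0$ and $\eta=0$ near $1$. Then $\eta_j$ has compact support in $\Omega_j$, and $\varepsilon_j=\sup|\db\eta_j|_{\Theta_j}\leq C\sqrt{\delta_j}$. Integration by parts gives
\[
\|\eta_je_j\|^2=\langle2\eta_j\,\db\eta_j\wedge e_j,\tau_j\rangle\leq2\varepsilon_j\|\eta_je_j\|\,\|\tau_j\| .
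\]
Hence $\db(\eta_ju_j)=\eta_jv+r_j$ on $Y\setminus P$, with $\|r_j\|\leq3\varepsilon_j\sqrt{A_j}$.

Fix a Hermitian metric $g$ and a compact set $S\subset Y\setminus P$. The weights are uniformly bounded below on $S$, so the Cauchy--Schwarz inequality gives
\[
\int_S|r_j|_g\,dV_g\leq C\|r_j\|\Bigl(\int_{S\cap\Omega_j}\operatorname{tr}_g\Theta_j\,dV_g\Bigr)^{1/2}.
\]
The last integral is bounded, because the $\varphi_j$ are psh on $Y$ and bounded in $L^1_{loc}$. Thus $\db(\eta_ju_j)\to v$ in $L^1_{loc}(Y\setminus P)$. By Lemma \ref{perron}(a), a subsequence of $\eta_ju_j$ converges weakly in $L^2_{loc}$, and the limit satisfies the required bound. \epf

\begin{definition}
A point $y\in Y$ is {\bf ample} if some smooth psh function $\Psi$ on $Y$ with $|\Psi|\leq C(1+|f|)$ is strictly psh at $y$. The ample points form the preimage of an open set $U^+\subset M$. The choice $\Psi=\Phi$ shows that $U\subset U^+$.
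\end{definition}

\begin{corollary}\label{jets}
Given finitely many ample points, there is $b>0$ with the following property. For every $k\geq1$, arbitrary $k$-jets at these points are attained by a holomorphic $n$-form $F$ on $Y$ with $\int|F|^2e^{-k(f+b\Phi)}<\infty$.
\end{corollary}

\pf Adding functions, we find one $\Psi$ which serves all the points. Let $\sigma$ have compact support, equal $\log|z|^2$ in coordinates centred at each point, and be smooth elsewhere. For large $A$, the function $\psi=A(\Psi+(C+1)f)+(n+1)\sigma$ is psh, and strictly so near the points. It satisfies $\psi\leq f+b\Phi+\mathrm{const}$ for some $b$.

Take a smooth $(n,0)$-form $F'$, supported in the strictly psh region, which is holomorphic near the points and has the given jets. Solve $\db u=\db F'$ with the weight $k\psi$, taking for $P$ the orbits of the points. The form $F=F'-u$ is locally $L^2$, so it extends holomorphically across $P$. The weight forces $u$ to vanish to order greater than $k$ at the points. \epf

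\section{Rational Lee forms}\label{s:rat}

We call $\theta$ {\bf rational} if its class is proportional to an integral one. In this section $\theta$ is rational and $Y=\tilde M$ is the {\bf weight covering}: $\Gamma=\langle\gamma\rangle\cong\Z$ and $f\circ\gamma=f+1$. The function $f$ is then proper. The preimage of $V\subset M$ is denoted by $\tilde V$.

\subsection{Automorphic sections}

Let $E$ be a Hermitian holomorphic line bundle on $M$. A meromorphic section $s$ over $\tilde M$ is {\bf automorphic} if $\gamma^*s=\lambda s$ with $\lambda\in\C^*$. Its {\bf weight} is $w(s)=\log|\lambda|^2$. The function $\|s\|^2=|s|^2e^{-w(s)f}$ descends to $M$, and so do the zeros and poles of $s$.

Let $\calo_k(E)$ be the space of holomorphic sections over $\tilde M$ with $|s|^2=O(e^{k|f|})$, and let $\calo_*(E)=\bigcup_k\calo_k(E)$. We write $K$ for the canonical bundle.

\begin{lemma}\label{dim}
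For $k,m\geq0$ we have $\dim\calo_k(E^m)\leq C(k+m+1)^n$. This uses only that $\omega_0\geq0$ and $\omega_0\not\equiv0$, and $\tilde M$ may be disconnected.
\end{lemma}

\pf Choose a Gauduchon form $g$, that is, a Hermitian form with $dd^cg^{n-1}=0$. Such forms exist, and the image of $\Delta u=dd^cu\wedge g^{n-1}$ consists of the top forms with zero integral \cite{G}. Since $\int\omega_0\wedge g^{n-1}>0$, we can choose the metric on $E$ so that its curvature satisfies $\Theta_E\wedge g^{n-1}=\mu\,\omega_0\wedge g^{n-1}$ for a constant $\mu$.

Put $a=m|\mu|+k+1$. For $s\in\calo_k(E^m)$, the function $\log|s|^2+af$ is $\Delta$-subharmonic and tends to $-\infty$ as $f\to-\infty$. Set $N_t(s)=\int_{f<t}|s|^2e^{(a+1)f}g^n$. These Hermitian forms are definite, since $f$ is unbounded below on each component of $\tilde M$. The maximum principle gives
\begin{equation}\label{maxpr}
N_0(s)\leq C\sup_{f=0}|s|^2 .
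\end{equation}

Let $S\subset\calo_k(E^m)$ have finite dimension $p$, and put $b=a+k+1$. On $S$ we have $\det N_t=O(e^{bpt})$ as $t\to\infty$. So $\det N_{t+2}\leq e^{3bp}\det N_t$ for some integer $t$. Translating $S$, we assume $t=0$. Since $N_2\geq N_0$, there is a subspace $S'$ of dimension at least $p/2$ on which $N_2\leq e^{6b}N_0$.

Cover $\{f=0\}$ by finitely many coordinate balls whose fourfold enlargements lie in $\{|f|<1\}$ and trivialize $E$. If $s\in S'$ vanishes to order $l$ at all the centres, the Schwarz lemma and \eqref{maxpr} give
\[
\sup_{f=0}|s|^2\leq C^{m+1}e^{a+1}4^{-l}N_2(s)\leq e^{C(k+m+1)}4^{-l}\sup_{f=0}|s|^2 .
\]
For some $l=O(k+m+1)$ this forces $s=0$. Hence $p\leq Cl^n$. \epf

\begin{lemma}\label{ss}
The space $\calo_*(E)$ is spanned by automorphic sections.
\end{lemma}

\pf The spaces $\calo_k(E)$ are finite-dimensional and $\gamma$-invariant. If $\gamma$ is not semisimple on one of them, there are sections $s_0\neq0$ and $s_1$ with $(\gamma^j)^*s_1=\lambda^j(s_1+js_0)$ for all $j\in\Z$. Take a test function $\zeta\geq0$ on $\R$, positive on $[0,1]$, and put
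\[
A_j=\int\log|s_1+js_0|^2\,\zeta(f)\,\theta\wedge\theta^c\wedge\omega_0^{n-1}.
\]
Then $A_j=c\log|j|+O(1)$ as $j\to\pm\infty$, with $c>0$. Such a sequence cannot be convex.

Let $\beta\geq0$ be the convolution of $\zeta$ with $\max(1-|t|,0)$. We have $\beta''(t)=\zeta(t+1)-2\zeta(t)+\zeta(t-1)$, and $\sum_j\beta(t-j)$ is constant. By \eqref{MA} and the Poincar\'e--Lelong formula,
\[
A_{j+1}-2A_j+A_{j-1}=\int\log|s_1|^2\,dd^c\beta(f-j)\wedge\omega_0^{n-1}\geq-C\int_M\Theta_E\wedge\omega_0^{n-1}.
\]
The last integral vanishes because $\omega_0$ is exact. So $A_j$ is convex, a contradiction. \epf

By the mean value inequality, the forms satisfying the bound of Corollary \ref{jets} make up a $\gamma$-invariant subspace of $\calo_*(K)$. By Lemma \ref{ss} it is spanned by automorphic forms $F$, and the bound means that
\begin{equation}\label{weights}
k<w(F)<(b+1)k .
\end{equation}

\begin{lemma}\label{lee}
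A non-constant holomorphic automorphic function $h$ has weight $w>0$, and $\xi h=wh$ over $U$.
\end{lemma}

\pf If $w\leq0$, then $\log\|h\|^2$ is psh on $M$, hence constant. This gives $w\omega_0=0$, so $w=0$ and $h$ is constant. For the second statement, put $\alpha=\partial h-wh\,\partial f$. Then
\[
dd^c\|h\|^2=e^{-wf}\sqrt{-1}\,\alpha\wedge\bar\alpha-w\|h\|^2\omega_0 .
\]
Multiplying by $\omega_0^{n-1}$ and integrating over $M$, we get $\alpha\wedge\bar\alpha\wedge\omega_0^{n-1}=0$. Thus $\alpha(\xi)=0$. \epf

\begin{lemma}\label{alg}
Let $D$ be the zero set of a holomorphic automorphic section $s\neq0$ of $E$. Let $\mathcal R_D$ be the algebra spanned by the meromorphic automorphic functions which are holomorphic outside $\tilde D$. Then every finite subset of $\mathcal R_D$ lies in a normal subalgebra of dimension at most $n$, generated by finitely many automorphic functions.
\end{lemma}

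\pf Fix $n+1$ elements of $\mathcal R_D$. For a suitable integer $C$, their monomials of degree at most $k$ lie in $s^{-Ck}\calo_{C'k}(E^{Ck})$. By Lemma \ref{dim}, these elements are algebraically dependent.

Let $A$ be generated by finitely many automorphic elements of $\mathcal R_D$. The Zariski closure of $\Gamma$, acting on the generators, is a diagonalizable group. Its action lifts to the normalization of $A$, which is therefore also generated by finitely many automorphic functions. These are integral over $A$, hence holomorphic outside $\tilde D$. \epf

We shall use that an immersion of an $n$-manifold in a normal $n$-dimensional variety is locally biholomorphic. This holds because normal varieties are locally irreducible.

\begin{lemma}\label{posvol}
A subvariety $V$ of dimension $d\geq1$ which meets $U^+$ has positive volume.
\end{lemma}

\pf Let $\Psi$, with $|\Psi|\leq C(1+|f|)$, be psh and strictly psh at $y\in\tilde V$. Let $u$ be a regularized maximum of $\Psi+(C+1)f+A$ and $\Phi'=(2C+2)\Phi$. For large $A$, it is strictly psh at $y$. It equals $\Phi'$ outside a compact set. By Stokes' theorem, $(dd^c\Phi)^d$ is not identically zero on $\tilde V$. By \eqref{MA}, $\vol_\theta(V)>0$. \epf

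\subsection{From canonical forms to functions}

\begin{proposition}\label{key}
Let $x\in U^+$, and let $F_0\in\calo_*(K)$ be automorphic and non-zero at $x$. There is a non-constant holomorphic automorphic function $h$, non-zero at $x$, such that $hF/F_0$ is holomorphic for all $F\in\calo_*(K)$.
\end{proposition}

\pf Locally on $M$, an automorphic form is defined up to a constant. The holomorphic ones therefore generate a coherent subsheaf $E\subset K$. By compactness, finitely many of them, $F_0,\dots,F_l$, suffice. A smooth modification changes neither the holomorphic functions nor the holomorphic $n$-forms on $\tilde M$. Blowing up away from $x$, we may thus assume that $E$ is a line bundle.

Let $D$ be the zero set of $F_0$ as a section of $E$, and let $\delta=\|F_0\|$, computed in a metric on $E$. All the ratios $F/F_0$ lie in $\mathcal R_D$. If $D=\emptyset$, take $h=F/F_0$, with $F$ automorphic of large weight and non-zero at $x$.

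Assume $D\neq\emptyset$. Let $B\subset M$ be the common zero set of the holomorphic automorphic functions which vanish on $D$. It is cut out by finitely many of them, $h_1,\dots,h_r$. If $x\notin B$, a power of some $h_i$ has the required properties.

Suppose that $x\in B$. Write $B=D\cup W$, where $W=\bigcup W_i$ is the union of the irreducible components of $B$ not contained in $D$. Let $V$ be one of them through $x$, and let $d=\dim V$. The case $V=M$ is allowed.

\begin{claim}\label{gclaim}
There is an automorphic $g\in\mathcal R_D$ of positive weight, not identically zero on $V$, with $\|g\|\leq C\delta$ on $W\setminus D$.
\end{claim}

\pf We first compare the components $W_i$ with $V$, and then count dimensions on $V$.

\step1 Take a subalgebra $A\subset\mathcal R_D$ as in Lemma \ref{alg}. Choose it to contain the $h_j$, and ratios $F/F_0$ which give local coordinates over $x$. The map $\tilde M\setminus\tilde D\to\operatorname{Spec}A$ is then locally biholomorphic over $x$.

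Let $X_i$ and $X_V$ be the Zariski closures of the images of $\tilde W_i\setminus\tilde D$ and $\tilde V\setminus\tilde D$. Both lie in $\{h_1=\dots=h_r=0\}$, and $\Gamma$ permutes the irreducible components of each transitively. By the local isomorphism, the components of $X_V$ are $d$-dimensional components of $\{h_1=\dots=h_r=0\}$. Hence $X_V\subset X_i$ implies $X_V=X_i$.

The ideals of these sets are spanned by automorphic functions, and $A$ can be taken arbitrarily large. So each $W_i$ is of one of two types.
\begin{description}
\item[(a)] Some automorphic $g_i\in\mathcal R_D$ vanishes on $W_i$, but not identically on $V$.
\item[(b)] An automorphic element of $\mathcal R_D$ vanishes on $W_i$ if and only if it vanishes on $V$.
\end{description}
We also see that any $d+1$ elements of $\mathcal R_D$ satisfy a non-trivial polynomial relation on $\tilde V$.

\step2 Resolve the singularities of each $W_i$ of type (b). Every prime divisor lying over $D$ defines an order of vanishing $\nu$ on the automorphic elements of $\mathcal R_D$. There are finitely many such $\nu$. By (b), each depends only on the restriction to $\tilde V$, and is finite when this restriction is non-zero.

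Let $\nu_0>0$ be the corresponding order of the section $F_0$ of $E$. Then $\nu(F/F_0)\geq-\nu_0$ for all automorphic $F\in\calo_*(K)$, with equality for some $q=F_j/F_0$. We show that some automorphic $F/F_0$, non-zero on $V$, has its weight and all its orders $\nu$ as large as we like.

Suppose first that $d\leq1$. By Corollary \ref{jets} and \eqref{weights}, there are ratios $F/F_0$ of arbitrarily large weight which are non-zero at $x$. Fix one of them, $t$, with $w(t)>0$. Let $s\in\mathcal R_D$ be automorphic and non-zero on $V$. There is a relation between $s$ and $t$ on $\tilde V$, and we may assume that all its monomials have the same automorphy factor. Two of these monomials must have the same order $\nu$. They also have the same weight, so
\[
\nu(s)=\mu\,w(s),\qquad\mu=\nu(t)/w(t).
\]
Here $\mu\neq0$ since $\nu(q)\neq0$. Moreover $\mu>0$, since $\nu(F/F_0)$ is bounded below. So any ratio of large weight which is non-zero at $x$ will do.

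Now let $d\geq2$. Let $S_k$ be the span of the restrictions to $\tilde V$ of the ratios $F/F_0$ with $F$ as in \eqref{weights}. Corollary \ref{jets}, applied at a smooth point of $V$ near $x$, gives $\dim S_k\geq ck^d$.

Fix $\nu$ and an integer $a$. Let $S_k^a\subset S_k$ be the span of the automorphic elements with $\nu\geq a$. Let $T$ be a $\gamma$-invariant complement of $S_k^{a+1}$ in $S_k^a$. Every non-zero automorphic element of $q^iT$ has order $a-i\nu_0$. Therefore the sum $T+qT+\dots+q^kT$ is direct.

Multiplication by $F_0^{k+1}$ embeds this sum in the space $\calo_{Ck}(E^{k+1})$ of a resolution of $V$. By Lemma \ref{posvol}, $\omega_0|_V\not\equiv0$, so Lemma \ref{dim} applies there. It gives $\dim T=O(k^{d-1})$. Since $S_k=S_k^{-\nu_0}$, each $S_k^a$ has codimension $O(k^{d-1})$ in $S_k$. For large $k$, the intersection of these invariant subspaces over all $\nu$ is non-zero, as we wanted.

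\step3 Multiply the ratio found in Step 2 by the functions $g_i$ from (a). We obtain $g$ of positive weight, non-zero on $V$, which vanishes on the components of type (a) and has $\nu(g)\geq\nu_0$ for every $\nu$. Then $\|g\|/\delta$ is bounded on $W\setminus D$. \epf

We continue the proof of Proposition \ref{key}. If $B=M$, then $g$ is holomorphic, non-zero and vanishes on $D$, which contradicts the definition of $B$. So $B\neq M$. We shall extend a power of $g$ from $W$ to a holomorphic function vanishing on $D$.

Put
\[
H=\sum\|h_i\|^2,\qquad Q=\sum_{j=0}^l\|F_j/F_0\|^2,\qquad\tau=\log H+p\log Q .
\]
The function $Q$ is comparable to $\delta^{-2}$. For a large integer $p$, which we now fix,
\begin{equation}\label{horn}
\|g\|\leq C\delta\quad\text{on }\{\tau\leq0\}\subset M\setminus D .
\end{equation}
Indeed, write $g=s/F_0^e$, with $s$ a holomorphic automorphic section of $E^e$. Then $\|s\|\leq C\delta^{e+1}$ on $W$. The {\L}ojasiewicz inequality gives $\dist(\cdot,B)\leq CH^\alpha$ for some $\alpha>0$. If $2p\alpha\geq e+2$ and $\tau(y)\leq0$, then $\dist(y,B)\leq C\delta(y)^{e+2}$, while $\dist(y,D)\geq c\delta(y)$. When $\delta(y)$ is small, the point of $B$ nearest to $y$ therefore lies in $W$. Since $\|s\|$ and $\delta$ are Lipschitz, $\|s\|(y)\leq C\delta(y)^{e+1}$. When $\delta(y)$ is not small, \eqref{horn} is clear.

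Let $\eta$ be a smooth function of $\tau$, equal to $1$ for $\tau\leq-1$ and to $0$ for $\tau\geq0$. On $\tilde M\setminus\tilde B$ consider
\[
v=\db\eta\wedge g^mF_0,\qquad\psi=N\log H+\log(1+e^\tau)+b_1f+b_2\Phi .
\]
The integer $N$ will be large. For some $a>0$, both $\log H+af$ and $\log Q+af$ are psh. Take $b_1=a(N+p+1)$. Then, for any $b_2\geq0$,
\[
dd^c\psi\geq e^\tau(1+e^\tau)^{-2}\,d\tau\wedge d^c\tau .
\]
Choose $m\geq pN$ so that $w=w(g^mF_0)>b_1$, and then $b_2>w-b_1$. On the support of $v$, the function $H$ is comparable to $\delta^{2p}$. By \eqref{horn},
\[
\int|v|^2_{dd^c\psi}e^{-\psi}\leq C\int e^{(w-b_1)f-b_2\Phi}\,dV<\infty .
\]

By the {\L}ojasiewicz inequality again, $1+e^\tau\leq CH^{-N_0}$, with $N_0$ independent of $N$. Also $H\leq C\dist(\cdot,B)^2$. So Theorem \ref{horm} gives $u$ with $\db u=v$ and
\begin{equation}\label{uvan}
\int|u|^2\dist(\cdot,\tilde B)^{-2(N-N_0)}e^{-C|f|}<\infty .
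\end{equation}
The form $F=\eta g^mF_0-u$ extends holomorphically across $\tilde B$, and belongs to $\calo_*(K)$.

Near $\tilde W\setminus\tilde D$ we have $\eta=1$, so $u$ is holomorphic there. For large $N$, \eqref{uvan} forces $u$ to vanish on this set. Hence $F/F_0=g^m\not\equiv0$ on $\tilde V$.

For large $N$, \eqref{horn} and \eqref{uvan} also show that $|F/F_0|^2\dist(\cdot,\tilde D)^{-2}$ is integrable near the general points of $\tilde D$. So $F/F_0\in\mathcal R_D$ is holomorphic and vanishes on $\tilde D$. Its automorphic components are linear combinations of its translates, and have the same two properties. By the definition of $B$, they vanish on $\tilde V$. This contradiction proves Proposition \ref{key}. \epf

\subsection{Embedding theorem for rational Lee forms}

\begin{theorem}\label{rat}
Let $\theta$ be rational.
\begin{description}
\item[(i)] $Z=M\setminus U^+$. This set is analytic, and each of its irreducible components has positive dimension and zero volume.
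\item[(ii)] Finitely many holomorphic automorphic functions $h_i$ embed $M\setminus Z$ in some $H_\Lambda$, as a dense open subset of a normal subvariety. The field $\xi$ is holomorphic and is mapped to $\sum w(h_i)z_i\,\partial/\partial z_i$.
\item[(iii)] Every semipositive Lee form cohomologous to $\theta$ has its positivity locus inside $M\setminus Z$, and equality holds for one of them.
\end{description}
\end{theorem}

\pf Let $\mathcal A=\mathcal R_\emptyset$ be the algebra spanned by the holomorphic automorphic functions.

\step1 Let $Z'\subset M$ be the set where all the non-constant ones vanish, or where their differentials fail to span the cotangent space. It is analytic, and a finite system $h=(h_1,\dots,h_N)$ of them defines the same set. Corollary \ref{jets} and Proposition \ref{key} give $U^+\subset M\setminus Z'$. The function $\Psi=\log(1+|h|^2)$ gives the opposite inclusion. By Lemma \ref{posvol}, $Z\subset Z'$.

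Suppose that a component $V$ of $Z'$ is a point or has positive volume. Choose $y\in\tilde V$, smooth on $\tilde Z'$, at which $\Phi|_{\tilde V}$ is strictly psh; for a point this condition is empty. In coordinates $z$ centred at $y$, there is a holomorphic quadratic polynomial $q$ such that $\Phi-\Re q$ vanishes at $y$ and is positive on $\tilde V\setminus\{y\}$ near $y$.

The points of the fibre $h^{-1}(h(y))$ outside $\tilde Z'$ are isolated in it, so near $y$ this fibre lies in $\tilde V$. Take a small sphere $|z|=\rho$. For large $A$ and some $\varepsilon>0$, on this sphere
\[
\Psi=\Phi+A\log(1+|h-h(y)|^2)>\Re q+4\varepsilon .
\]
Inside the sphere, replace $\Psi$ by its regularized maximum with $\Re q+\varepsilon(1+|z|^2/\rho^2)$. The new function is smooth, psh, and strictly psh at $y$. So $y$ is ample, a contradiction. Hence $Z'=Z$, and (i) follows.

\step2 Number the functions so that $J=dh_1\wedge\dots\wedge dh_n\not\equiv0$. Suppose that $e$ elements of $\mathcal A$ are linearly independent over $\C(h_1,\dots,h_n)$. Their products with the monomials of degree at most $k$ in $h_1,\dots,h_n$ span a space of dimension at least $ek^n/n!$. Letting $k\to\infty$ in Lemma \ref{dim}, we see that $e$ is bounded. So the fraction field of $\mathcal A$ is finitely generated.

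By Lemma \ref{alg}, we can enlarge $h$ so that $\C[h]$ is normal and has this fraction field. Let $X=\operatorname{Spec}\C[h]\subset\C^N$. We have $h\circ\gamma=\Lambda h$, with $\Lambda$ diagonal and $|\lambda_i|>1$ by Lemma \ref{lee}. The map $h:\tilde M\setminus\tilde Z\to X\setminus0$ is locally biholomorphic.

It is also injective. Otherwise it identifies neighbourhoods of two ample points $y\neq y'$, and every rational function on $X$ respects this identification. By Proposition \ref{key}, every ratio of elements of $\calo_*(K)$ is such a function. By Corollary \ref{jets}, one of these ratios is holomorphic at $y$ and $y'$ and separates them.

Thus $M\setminus Z$ is embedded as an open subset of $(X\setminus0)/\langle\Lambda\rangle\subset H_\Lambda$. The statement about $\xi$ follows from Lemma \ref{lee}.

\step3 We prove that the image is dense. Fix $k>w(J)$. The holomorphic $n$-forms with
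\[
\int|F|^2e^{-kf}(1+|h|^2)^{-n-1}<\infty
\]
make up a finite-dimensional invariant space. It has a basis of automorphic forms $F_i$, of weights greater than $k$.

Let $|f(y)|\leq1$ and $J(y)\neq0$. The map $z=(h_i-h_i(y))_{i\leq n}$ sends a small neighbourhood of $y$ biholomorphically onto a ball of radius $\rho=c\|J\|^2(y)\leq1/e$, with $c$ independent of $y$. On this neighbourhood take a fixed cut-off function $\eta$ of $|z|/\rho$. Apply Theorem \ref{horm} to $v=\db\eta\wedge J$, with
\[
\psi=n\log|z|^2+\varepsilon\log(\rho^2+|z|^2)+kf,\qquad\varepsilon=1/|\log\rho| .
\]
On the ball $dd^c\psi\geq\varepsilon(2\rho)^{-2}dd^c|z|^2$, and $\rho^{-2\varepsilon}=e^2$. So the integral of the data is at most $C/\varepsilon$. We obtain $F=\eta J-u$ in the space above, with $F(y)=J(y)$ and squared norm at most $C/\varepsilon$. Hence
\[
\|J\|^2\leq C\bigl(1+\bigl|\log\|J\|\bigr|\bigr)\sum\|F_i\|^2\quad\text{on }M .
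\]
On a modification where the $F_i$ generate a line bundle, $\|J\|^2/\sum\|F_i\|^2$ is locally comparable to the squared modulus of a meromorphic function. It grows at most logarithmically, so it is bounded. Therefore
\[
e^{(k-w(J))f}\leq C\sum|F_i/J|^2\quad\text{where }f\geq0 .
\]
Let $X^\circ\subset X\setminus0$ be the Zariski open set where the rational functions $F_i/J$ are regular. Over compact subsets of $X^\circ$, the function $f$ is bounded above. It is also bounded below, since $h\to0$ as $f\to-\infty$. So $h$ is proper over $X^\circ$, and its image contains $X^\circ$ by Remmert's theorem. Since $h(\tilde Z)$ has measure zero in $X$, (ii) follows.

\step4 If $f+u$ is psh, with $u\in C^\infty(M)$, then $\Psi=\chi(f+u)$ shows that the positivity locus of $\theta-du$ lies in $U^+$. Conversely, take $a>\max w(h_i)$ and $u=a^{-1}\log(1+\sum\|h_i\|^2)$. Then
\[
e^{a(f+u)}=e^{af}+\sum|h_i|^2e^{(a-w(h_i))f}
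\]
has a psh logarithm. A null vector of its Levi form is killed by $\partial f$ and by every $\partial h_i$, so it is zero outside $\tilde Z$. This proves (iii). \epf

\section{Bott--Chern classes of flat line bundles}\label{s:BC}

We now drop the assumption that $\theta$ is rational.

\begin{theorem}\label{rank}
For every closed real 1-form $\alpha$ on $M$, there are $t\in\R$ and $u\in C^\infty(M)$ with $d^c\alpha=t\omega_0+dd^cu$.
\end{theorem}

\pf Each Gauduchon form $g$ defines a functional $\deg_g\alpha=\int d^c\alpha\wedge g^{n-1}$ on $H^1(M,\R)$, and $\deg_g\theta>0$. It suffices to show that all these functionals are proportional. Indeed, some $d^c\alpha-t\omega_0$ is then orthogonal to every $g^{n-1}$. Every real $dd^c$-closed $(n-1,n-1)$-form is a difference of two such powers. So $d^c\alpha-t\omega_0$ is $dd^c$-exact, by the duality between Bott--Chern and Aeppli cohomology \cite{Sch}.

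Suppose that two of the functionals are not proportional. Take for $Y$ the covering with group $\Gamma=H_1(M,\Z)/\mathrm{torsion}\cong\Z^r$.

\step1 For $a\in\operatorname{Hom}(\Gamma,\C)=\C^r$, let $L_a$ be the flat bundle whose sections satisfy $\gamma^*s=e^{a(\gamma)}s$ on $Y$. By Grauert's semicontinuity theorem, the set
\[
\Sigma=\{a\in\C^r:H^0(M,K\otimes L_a)\neq0\}
\]
is analytic. The $g$-degree of $K\otimes L_a$ is non-negative on $\Sigma$. It is an affine function of $\Re a$, whose linear part is a non-zero multiple of $\deg_g$.

So $\Sigma$ misses the tube over a union of two open half-spaces with non-parallel boundaries. This union is connected and has convex hull $\R^r$. By Bochner's tube theorem, every holomorphic function on the tube extends to $\C^r$. If $\Sigma$ contained a hypersurface, this would apply to the reciprocal of its global equation, which is absurd. Hence $\dim\Sigma\leq r-2$.

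The image of $\Sigma$ in $\C^r/\C\ell$ thus lies in countably many local hypersurfaces, and meets the imaginary subspace in a null set. Put
\[
a(x,s)=\sqrt{-1}\,x+s\ell,\qquad x\in T=\R^r/2\pi\Z^r,\quad s\in\C .
\]
For almost every $x$, the whole line $a(x,\cdot)$ misses $\Sigma$.

\step2 By Corollary \ref{jets}, there is a holomorphic $n$-form $F\neq0$ on $Y$ with $\int|F|^2e^{-k|f|}<\infty$ for some $k>0$. Using a cut-off function of $f$, write $F=F_+-F_-$, with $F_+$ supported in $\{f\geq0\}$ and $F_-$ in $\{f\leq1\}$. The form $\beta=\db F_+=\db F_-$ is square integrable and supported in $\{0\leq f\leq1\}$.

For a form $A$ on $Y$, put $\hat A(a)=\sum_\gamma e^{-a(\gamma)}\gamma^*A$. We measure it by the $L^2$-norm on a fundamental domain. For $a=a(x,s)$ this is a Fourier series in $x$, and $\int_T\|\hat A\|^2dx$ is comparable to $\int_Y|A|^2e^{-2f\Re s}$.

By Fubini's theorem and the Cauchy estimates, for almost every $x$ a fixed sequence of partial sums converges in $L^2_{loc}(Y)$, locally uniformly in $s$. This holds for $\hat F_\pm$ on $\pm\Re s>k/2$, and for $\hat\beta$ on $\C$. The limits are holomorphic in $s$, take values in $L_a$, and satisfy $\db\hat F_\pm=\hat\beta$.

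Along a line which misses $\Sigma$, the operators $\db:W^{1,2}\to L^2$ on sections of $K\otimes L_a$ are injective. They have closed range by ellipticity. So they have left inverses $R_s$ which are locally holomorphic in $s$. The solvability condition $(1-\db R_s)\hat\beta=0$ holds on a half-plane, hence everywhere. Thus $\db G=\hat\beta$ has a unique solution $G(x,s)$ for every $s$. It is entire in $s$, equals $\hat F_\pm$ on the two half-planes, and satisfies
\begin{equation}\label{shift}
G(x,s+\sqrt{-1}\,t)=G(x+t\ell,s),\qquad t\in\R .
\end{equation}

\step3 The function $\|G(x,s)\|^2$ is subharmonic in $s$. Its maximum over $s\in[-k,k]$ is a finite measurable function of $x$. Apply Poincar\'e recurrence to the translation $x\mapsto x+\ell$ of $T$. By \eqref{shift}, for almost every $x$, the function $\|G(x,\cdot)\|$ is bounded on a family of horizontal cross-sections of the strip $|\Re s|\leq k$ which escape in both directions.

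The maximum principle in rectangles now bounds $\|G(x,s)\|^2$ by the Poisson integral of its values on the lines $\Re s=\pm k$. Integrating over $T$, we find that $\int_T\|G(x,s)\|^2dx$ is bounded in the strip. So, for each $\gamma\in\Gamma$, the average
\[
\int_Te^{a(x,s)(\gamma)}G(x,s)\,dx
\]
is an entire function of $s$. By \eqref{shift} it does not depend on $\operatorname{Im}s$, so it is constant. It equals $\gamma^*F_+$ at $s=k$ and $\gamma^*F_-$ at $s=-k$. Therefore $F=0$, a contradiction. \epf

\section{Embedding theorem for general Lee forms}\label{s:gen}

\noindent{\bf Proof of Theorem \ref{main}:} Let $\mathcal V$ be the space of real 1-forms $\alpha$ with $d\alpha=d^c\alpha=0$. By Theorem \ref{rank}, it maps isomorphically onto a hyperplane of $H^1(M,\R)$ which does not contain $[\theta]$. Hence $\theta+\alpha$ is rational for a dense set of $\alpha\in\mathcal V$.

Let $\theta_1$ be any semipositive Lee form, and let $\alpha\in\mathcal V$. The form $\alpha\wedge\alpha^c\wedge(d^c\theta_1)^{n-1}$ is non-negative and exact, hence zero. So $\alpha$ vanishes on the kernel of $d^c\theta_1$ wherever this form has rank $n-1$. It follows that $\theta_1$ and $\theta_1+\alpha$ have the same positivity locus and the same field $\xi$.

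Let $M\setminus Z'$ be the union of the positivity loci of the semipositive Lee forms cohomologous to $\theta$. By the last paragraph and Theorem \ref{rat}(iii), $Z'$ is the null locus of every rational $\theta+\alpha$. Moreover, $M\setminus Z'$ is the positivity locus of a single form $\theta-du$.

Claim \ref{volinv} now gives $Z\subset Z'$. Each component of $Z'$ has positive dimension, and has zero volume for all rational $\theta+\alpha$. Letting $\alpha\to0$ gives $Z'\subset Z$. This proves (i) and (iv). Theorem \ref{rat}(ii), applied to one rational $\theta+\alpha$, proves (ii).

The same theorem shows that $\xi$ is holomorphic and is mapped to a real multiple of $\sum\log|\lambda_i|\,z_i\,\partial/\partial z_i$. The real holomorphic field $v=\xi+\bar\xi$ satisfies $\theta(v)=-2$, $\theta^c(v)=0$ and $i_v\omega_0=0$. By Cartan's formula it preserves $\omega$, so it is Killing. Since $i_v\omega=-2\theta^c$, it is a constant multiple of the Lee field. A closed form whose dual is Killing is parallel, and $d\omega=\theta\wedge\omega$. So $\omega$ is Vaisman on $U$, which proves (iii). \epf

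\section{Applications and examples}\label{s:appl}

The first application is a criterion of Nakai--Moishezon type.

\begin{corollary}
Let $M$ be a compact connected complex manifold of dimension at least 2. A class in $H^1(M,\R)$ is the Lee class of a Vaisman metric if and only if it contains a semipositive Lee form for which every positive-dimensional subvariety, including $M$, has positive volume.
\end{corollary}

\pf The Lee form of a Vaisman metric has these properties. Conversely, they say that $Z=\emptyset$. Apply Theorem \ref{main}(iv), and then Theorem \ref{main}(iii) to the new form. \epf

\begin{example}
Let $L$ be a semipositive line bundle on a compact connected complex manifold $X$, positive at one point. Take $\tilde M=L^*\setminus0$, $f=\log|v|^2$ and $M=\tilde M/\langle2\rangle$. The holomorphic automorphic functions are the sections of the powers of $L$. By Theorem \ref{rat}(ii), $L$ is big. This is the theorem of Siu and Demailly.
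\end{example}

The last two examples show that neither the hypothesis on the volume nor the removal of $Z$ can be avoided.

\begin{example}
Consider an Inoue surface, a quotient of $\{\operatorname{Im}w>0\}\times\C$. The function $f=-\log\operatorname{Im}w$ defines a semipositive Lee form. Here $\omega_0$ has the maximal rank $n-1$ everywhere, but $\vol_\theta(M)=0$. The surface has no curves and no non-zero holomorphic 1-forms, so holomorphic sections of flat line bundles are locally constant. By Hartogs' theorem, every holomorphic map from a Zariski open subset to $H_\Lambda$ is constant.
\end{example}

\begin{example}
Let $C$ be an elliptic curve, $A$ a positive line bundle on $C$, and $P$ a very general unitary flat line bundle. Let $\tilde M$ be the space of non-zero vectors $(a,p)$ in $A^*\oplus P^*$. Let $\gamma$ be multiplication by 2, and put
\[
M=\tilde M/\langle\gamma\rangle,\qquad f=\log(|a|^2+|p|^2).
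\]
Then $U=\{a\neq0\}$, and $Z$ is the surface $\{a=0\}$. We show that the threefold $M$ is not bimeromorphic to a subvariety of any $H_\Lambda$.

Otherwise, a smooth modification of $M$ has a generically injective holomorphic map to $H_\Lambda$. This map induces a homomorphism $m:\pi_1(M)=\pi_1(C)\times\langle\gamma\rangle\to\Z$. Its coordinates descend to sections of the flat bundles on $M$ with characters $\lambda_i^m$, and these sections have no common zeros.

By Taylor expansion along the fibres, a non-zero coordinate is a homogeneous polynomial of some degree $q_i$, with $\lambda_i^{m(\gamma)}=2^{q_i}$. The map is not constant on the fibres, so $m(\gamma)\neq0$ and $q_i>0$. Hence $\lambda_i$ lies in a countable set independent of $P$. So does the flat bundle $P_i$ on $C$ with character $\lambda_i^m$.

On $\{a=0\}$, the coordinate is given by a section of $P^{q_i}\otimes P_i$. For very general $P$ this bundle of degree zero is non-trivial. So all the coordinates vanish on $Z$, a contradiction.
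\end{example}

\end{document}
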